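# Lax orthogonal factorisation systems without simplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clementino and López Franco showed that a *simple* 2-adjunction $F\dashv U$ induces a lax orthogonal algebraic weak factorisation system whose left morphisms are the $F$-embeddings. We remove the hypothesis of simplicity. On a complete, well-powered 2-category it suffices that $UF$ preserve faithful morphisms, which is automatic in the order-enriched case. Without this condition the conclusion can fail, even for a reflection. The assertion that every 2-adjunction on a locally presentable 2-category induces such a system is equivalent to the weak Vopěnka principle.

## 1. Introduction

Three results are proved in this article: a necessary and sufficient condition for a 2-adjunction to induce a lax orthogonal algebraic weak factorisation system (AWFS); an existence theorem that requires neither simplicity nor accessibility; and a pair of counterexamples that mark the limits of that theorem.

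### Simple 2-adjunctions

Let $F\dashv U\colon\mathscr A\to\mathscr K$ be a 2-adjunction, with 2-monad $T=UF$ and unit $i$. An *$F$-embedding* is a morphism $f$ of $\mathscr K$ equipped with an adjunction $Ff\dashv r$ whose unit is an identity. We say that $F\dashv U$ *induces a LOFS* if the $F$-embeddings are the coalgebras of a lax orthogonal AWFS on $\mathscr K$.

Each $g\colon X\to Y$ factors through a comma object,
$$X\longrightarrow Tg\downarrow i_Y\longrightarrow Y.$$
The 2-adjunction is *simple* when the projection to $TX$ always makes the first factor an $F$-embedding. The main theorem of [7] says that simple 2-adjunctions induce LOFSs.

### Earlier work

For ordinary categories, Cassidy, Hébert and Kelly [6] went beyond simplicity. They proved that every reflection induces a factorisation system, provided the category has finite limits and all intersections of strong subobjects.

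The lax theory was continued in [8, 9, 14]. The order-enriched monads that induce a LOFS are called *fibrantly KZ-generating* in [9, §9]. That article obtains them from simplicity, and its appendix treats accessible lax idempotent monads on locally presentable categories. Liftings of accessible AWFSs along left adjoints are due to Bourke and Garner [4]. Cofibrant KZ-generation [14] is a different construction, and it is shown there not to reach all the LOFSs given by simple adjunctions. We know of no lax counterpart to the general theorem of [6].

### Arbitrary 2-adjunctions

The *well-complete* 2-categories of Definition 5.1 include the complete, well-powered ones and the 2-category of locales.

**Theorem A.** *A 2-adjunction $F\dashv U\colon\mathscr A\to\mathscr K$ induces a LOFS in each of the following cases.*

- *(a) $\mathscr K$ is well-complete and $UF$ preserves faithful morphisms.*
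- *(b) $\mathscr K$ is locally presentable and $UF$ is accessible.*
- *(c) $\mathscr K$ is locally presentable and the weak Vopěnka principle holds.*

By (a), *every* order-enriched monad on posets, $T_0$ spaces or locales is fibrantly KZ-generating. For locally discrete 2-categories, (a) recovers the theorem of [6], whose idea of intersecting subobjects we borrow. Case (b) is close to the results of [4, 9] and is included for completeness. All three cases, and the theorem of [7], follow from the criterion in Theorem 4.1.

### Sharpness

**Theorem B.**

1. *There is a complete, cocomplete, well-powered 2-category with a reflective full sub-2-category whose reflection does not induce a LOFS.*
2. *There is a locally finitely presentable 2-category $\mathscr K_2$ for which the following are equivalent:*
   - *(i) the weak Vopěnka principle holds;*
   - *(ii) every 2-adjunction $F\dashv U\colon\mathscr A\to\mathscr K$ with $\mathscr K$ locally presentable induces a LOFS;*
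   - *(iii) every reflection of $\mathscr K_2$ onto a full sub-2-category induces a LOFS.*

Thus the condition on $UF$ in Theorem A(a) cannot be dropped, and the set-theoretic hypothesis in (c) is necessary. The weak Vopěnka principle is known to govern the existence of reflections [2, 5]. In Theorem B the reflection exists, and it is the factorisation that is missing. Large cardinals also appear in the work of Cox and Rosický [10] on fibrant generation.

### Description of sections

Section 2 states the results on AWFSs that we use. Section 3 introduces admissible approximations to the factorisation of a morphism. Section 4 shows that the factorisation is the initial such approximation, and identifies the fibrant replacement 2-monad. Theorems A and B are proved in Sections 5 and 6. Section 7 gives a non-simple example on $T_0$ spaces, and Section 8 records what remains open.

## 2. Background on lax orthogonal AWFSs

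### 2.1. Conventions

We work in Gödel–Bernays set theory with global choice. All 2-categories have small hom-categories. Limits, colimits and local presentability are meant in the strict $\mathbf{Cat}$-enriched sense [12]. A dot denotes composition or whiskering, and $\circ$ denotes vertical composition.

A morphism $t$ is *(fully) faithful* if each functor $\mathscr K(Z,t)$ is so. In the presence of pullbacks, monomorphisms are faithful, since their kernel pairs are trivial.

Throughout, $\mathscr K$ is finitely complete, and nothing is assumed of $\mathscr A$. We use the isomorphisms $\mathscr K(Z,TX)\cong\mathscr A(FZ,FX)$ without comment.

### 2.2. AWFSs and double categories

An AWFS $(\mathsf L,\mathsf R)$ on $\mathscr K$ is *lax orthogonal* if its 2-comonad and its 2-monad on $\mathscr K^{\mathbf 2}$ are lax idempotent. We need three known facts.

**Proposition 2.1.** *Let $\mathsf L$ be a 2-comonad on $\mathscr K^{\mathbf 2}$ whose counit has the form $\Phi_g=(1,Rg)\colon Lg\to g$.*

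1. *Suppose that a composition $\bullet$ of $\mathsf L$-coalgebras makes $\mathsf L\text{-}\mathrm{Coalg}_s\rightrightarrows\mathscr K$ a category internal to 2-categories, over the double category of squares. Then $\mathsf L$ is part of an AWFS $(\mathsf L,\mathsf R)$. The multiplication $(\pi_g,1)$ of $\mathsf R$ makes $(1,\pi_g)\colon LRg\bullet Lg\to Lg$ a coalgebra morphism.*
2. *$\mathsf L$ is lax idempotent if and only if, for each coalgebra morphism $u\colon f\to Lg$ and each $u'\colon f\to Lg$ in $\mathscr K^{\mathbf 2}$, whiskering with $\Phi_g$ is a bijection from 2-cells $u\Rightarrow u'$ to 2-cells $\Phi_g\cdot u\Rightarrow\Phi_g\cdot u'$.*
3. *An AWFS whose 2-comonad is lax idempotent is lax orthogonal.*

The first is the dual of [7, §3], which follows [4]; its enriched form is in [14, §2.3]. The other two are in [7, §4.2 and §5].

### 2.3. Embeddings

**Definition 2.2** ([7, §11]). An *$F$-embedding* $(f,r)$ consists of $f\colon A\to B$ and $r\colon FB\to FA$ such that $r\cdot Ff=1$ and there is a 2-cell $\varepsilon\colon Ff\cdot r\Rightarrow1$ with
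$$\varepsilon\cdot Ff=1,\qquad r\cdot\varepsilon=1.$$
A morphism $(f,r)\to(f',r')$ is a square $(h,k)\colon f\to f'$ with $r'\cdot Fk=Fh\cdot r$. The 2-cells are all those of $\mathscr K^{\mathbf 2}$. This defines a 2-category $F\text{-}\mathbf{Emb}$ with a forgetful 2-functor $G$ to $\mathscr K^{\mathbf 2}$.

Embeddings compose by $(f',r')\bullet(f,r)=(f'\cdot f,\,r\cdot r')$, and so form a category internal to 2-categories. The precise meaning of *inducing a LOFS* is that $F\text{-}\mathbf{Emb}\cong\mathsf L\text{-}\mathrm{Coalg}_s$ over $\mathscr K^{\mathbf 2}$ for some lax orthogonal AWFS.

Most of our calculations use the following standard property of adjunctions.

**Lemma 2.3.** *Let $(f,r)$ be an $F$-embedding, and let $x\colon FA\to Z$ and $y\colon FB\to Z$. Restriction, $\theta\mapsto\theta\cdot Ff$, is a bijection from 2-cells $x\cdot r\Rightarrow y$ to 2-cells $x\Rightarrow y\cdot Ff$.*

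*Proof.* The inverse sends $\kappa$ to $(y\cdot\varepsilon)\circ(\kappa\cdot r)$. This restricts to $\kappa$ because $\varepsilon\cdot Ff=1$. Conversely, interchange gives $(y\cdot\varepsilon)\circ(\theta\cdot Ff\cdot r)=\theta\circ(x\cdot r\cdot\varepsilon)=\theta$. ∎

## 3. Approximations to a factorisation

Fix $g\colon X\to Y$. This section studies factorisations of $g$ that have the universal property of a cofree $F$-embedding, but whose first factor need not be an $F$-embedding.

### 3.1. Admissible approximations

Write $C=Tg\downarrow i_Y$. A morphism $Z\to C$ is a triple
$$(x\colon FZ\to FX,\quad k\colon Z\to Y,\quad \mu\colon Fg\cdot x\Rightarrow Fk).$$
Let $(q_C,p_C,\mu_C)$ be the universal triple, and let $l_C=(1,g,1)\colon X\to C$.

**Definition 3.1.** An *approximation* of $g$ is a factorisation $X\xrightarrow{l}W\xrightarrow{c}C$ of $l_C$. Approximations form a category $\mathcal C_g$, whose morphisms are those of $\mathscr K$ under $X$ and over $C$. We put $p=p_C\cdot c$ and $q=q_C\cdot Fc$, so that $p\cdot l=g$ and $q\cdot Fl=1$.

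The approximation is *embedded* if $(l,q)$ is an $F$-embedding.

Given an $F$-embedding $(f,r)$, a square $(h,d)\colon f\to l$ is *strict* if $q\cdot Fd=Fh\cdot r$. The approximation is *admissible* if the following hold for every $(f,r)$.

- **(A1)** Each square $(h,k)\colon f\to g$ has a unique *strict lifting*, that is, a strict square $(h,d)\colon f\to l$ with $p\cdot d=k$.
- **(A2)** Let $(h,d),(h',d')\colon f\to l$ be squares, the first of them strict. For all $\alpha\colon h\Rightarrow h'$ and $\beta\colon p\cdot d\Rightarrow p\cdot d'$ with $g\cdot\alpha=\beta\cdot f$, there is a unique $\gamma\colon d\Rightarrow d'$ with $\gamma\cdot f=l\cdot\alpha$ and $p\cdot\gamma=\beta$.

**Lemma 3.2.** *The terminal approximation $C$ is admissible.*

*Proof.* A strict lifting of $(h,k)$ is a triple $d=(Fh\cdot r,k,\mu)$ with $\mu\cdot Ff=1$. By Lemma 2.3 there is exactly one such $\mu$.

For (A2), write $d'=(x',k',\mu')$, so that $x'\cdot Ff=Fh'$ and $\mu'\cdot Ff=1$. The required $\gamma$ amounts to a 2-cell $\gamma_0\colon Fh\cdot r\Rightarrow x'$ satisfying
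$$\gamma_0\cdot Ff=F\alpha,\qquad \mu'\circ(Fg\cdot\gamma_0)=F\beta\circ\mu .$$
By Lemma 2.3, the first equation has a unique solution and the second may be checked after restriction. There it reads $Fg\cdot F\alpha=F\beta\cdot Ff$, which holds by hypothesis. ∎

**Remark 3.3.** By (A1) for $C$, a factorisation $g=p\cdot l$ with an $F$-embedding structure $(l,q)$ comes from a unique approximation $W$. For the same reason, a morphism from this embedded $W$ to any approximation $W'$ is just a strict lifting to $W'$ of $(1,p)\colon l\to g$. Hence *there is exactly one morphism from an embedded approximation to an admissible one.*

**Lemma 3.4.** *If a connected, possibly large, diagram of admissible approximations has a limit in $\mathscr K$, that limit is admissible. If $\mathscr K$ is complete, the admissible approximations are closed under small limits in $\mathcal C_g$.*

*Proof.* Composition with a morphism of $\mathcal C_g$ preserves and reflects strictness. So the set of solutions of a problem (A1) or (A2) in the limit is the limit of the sets of solutions at the vertices. These are singletons.

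Small limits are generated by connected limits and the terminal object, so the second claim follows from Lemma 3.2. ∎

### 3.2. Refining an approximation

Given an approximation $W$, let $SW$ be the object for which morphisms $Z\to SW$ are the pairs
$$(z\colon Z\to W,\quad \zeta\colon Fl\cdot q\cdot Fz\Rightarrow Fz)\qquad\text{with } q\cdot\zeta=1 .$$
A 2-cell $(z,\zeta)\Rightarrow(z',\zeta')$ is a 2-cell $\gamma\colon z\Rightarrow z'$ such that
$$F\gamma\circ\zeta=\zeta'\circ(Fl\cdot q\cdot F\gamma).\tag{3.5}$$
This object is constructed as an inserter of two morphisms $W\to TW$, followed by an equifier. The projection $s_W\colon SW\to W$ is faithful. The morphism $(l,1)\colon X\to SW$ makes $SW$ an approximation. We obtain an endofunctor $S$ of $\mathcal C_g$ and a natural transformation $s\colon S\Rightarrow1$.

**Lemma 3.6.** *If $W$ is admissible, so is $SW$.*

*Proof.* A strict lifting to $SW$ consists of a strict lifting $(h,d)$ to $W$ and a 2-cell $\zeta\colon Fl\cdot Fh\cdot r\Rightarrow Fd$ with $\zeta\cdot Ff=1$ and $q\cdot\zeta=1$. By Lemma 2.3, the first equation has a unique solution, and that solution satisfies the second.

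For (A2), let $\gamma$ be the unique solution in $W$. Since $s_W$ is faithful, only (3.5) needs checking. Both sides have domain $Fl\cdot Fh\cdot r$ and restrict to $Fl\cdot F\alpha$, so they are equal. ∎

**Lemma 3.7.** *The following are equivalent: $W$ is embedded; $s_W$ is invertible; $s_W$ has a section in $\mathcal C_g$.*

*Proof.* A section in $\mathcal C_g$ is a pair $(1,\varepsilon)$ with $q\cdot\varepsilon=1$ and $\varepsilon\cdot Fl=1$, which is to say a counit for $(l,q)$. If one exists, then for any $(z,\zeta)$ interchange gives
$$\zeta=\zeta\circ(\varepsilon\cdot Fl\cdot q\cdot Fz)=(\varepsilon\cdot Fz)\circ(Fl\cdot q\cdot\zeta)=\varepsilon\cdot Fz .$$
So $s_W$ is also monic, and hence invertible. ∎

## 4. AWFSs through admissible approximations

We now pass from single morphisms to the whole factorisation system.

### 4.1. The criterion

**Theorem 4.1.** *The following are equivalent.*

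1. *$F\dashv U$ induces a LOFS.*
2. *For each $g$, the category of admissible approximations of $g$ has an initial object.*
3. *Each $g$ has an approximation that is both admissible and embedded.*

*In that case the approximation in (3) is the factorisation of $g$, and the AWFS can be chosen so that its coalgebras compose as $F$-embeddings do.*

*Proof.* (2)⇒(3). Let $W$ be initial. By Lemma 3.6 there is a morphism $W\to SW$, and by initiality it is a section of $s_W$. So $W$ is embedded by Lemma 3.7.

(3)⇒(2) follows from Remark 3.3.

(1)⇒(3). The factorisation $g=Rg\cdot Lg$ is an embedded approximation by Remark 3.3. Condition (A1) says that $Lg$ is cofree, and (A2) is Proposition 2.1(2).

(3)⇒(1). Choose such an approximation for each $g$. Conditions (A1) and (A2) imply that composition with $(1,p)\colon l\to g$ is an isomorphism of categories
$$F\text{-}\mathbf{Emb}\big((f,r),(l,q)\big)\cong\mathscr K^{\mathbf 2}(f,g).$$
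So $G$ has a right 2-adjoint. The induced 2-comonad $\mathsf L$ has $Lg=l$ and counit $(1,p)$.

We check that $G$ creates equalisers of $G$-split pairs. Let $u,v\colon(f',r')\to(f'',r'')$ have a split equaliser $(h,k)\colon f\to f'$ in $\mathscr K^{\mathbf 2}$. Write $u_0,v_0$ and $u_1,v_1$ for their domain and codomain components. Then $Fh$ and $Fk$ are split equalisers, and
$$Fu_0\cdot r'\cdot Fk=r''\cdot F(u_1\cdot k)=r''\cdot F(v_1\cdot k)=Fv_0\cdot r'\cdot Fk.$$
So there is a unique $r$ with $Fh\cdot r=r'\cdot Fk$.

Lemma 2.3 gives $Fu_1\cdot\varepsilon'=\varepsilon''\cdot Fu_1$, and likewise for $v$. So there is also a unique $\varepsilon\colon Ff\cdot r\Rightarrow1$ with $Fk\cdot\varepsilon=\varepsilon'\cdot Fk$. The equations of Definition 2.2 follow by cancelling the split monomorphisms $Fh$ and $Fk$. Cancelling $Fh$ also shows that a square from an $F$-embedding to $f$ is a morphism of $F$-embeddings whenever its composite with $(h,k)$ is. Thus $(f,r)$ is the equaliser.

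By Beck's theorem, the comparison $F\text{-}\mathbf{Emb}\to\mathsf L\text{-}\mathrm{Coalg}_s$ is an isomorphism of underlying categories. It is bijective on 2-cells because $G$ is locally fully faithful and the forgetful 2-functor from coalgebras is locally faithful.

The composition of $F$-embeddings now yields an AWFS by Proposition 2.1(1). It is lax orthogonal by (A2) and Proposition 2.1(2)–(3). ∎

**Remark 4.2.** For a simple 2-adjunction the terminal approximation is embedded [7, §10], so Lemma 3.2 and (3)⇒(1) recover the theorem of [7]. These two arguments use no limits other than $C$.

### 4.2. Cocomplete 2-categories

When $\mathscr K$ has colimits, the only obstruction is one of size.

**Proposition 4.3.** *Let $\mathscr K$ be cocomplete. Then the category of embedded approximations of each $g$ is cocomplete. Moreover, $F\dashv U$ induces a LOFS if and only if each of these categories has a weakly terminal set of objects.*

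*Proof.* The initial approximation $X$ is embedded. Let $u_j\colon W_j\to W$ be a connected colimit of embedded approximations, with counits $\varepsilon_j$. It is computed in $\mathscr K$ and preserved by $F$. The 2-cells $Fu_j\cdot\varepsilon_j$ are compatible by Lemma 2.3, and they induce a counit for $W$. This proves cocompleteness.

Necessity follows from Theorem 4.1 and Remark 3.3. Conversely, the dual of Freyd's initial object theorem provides a terminal embedded approximation $E$, with data $l,p,q$ and counit $\varepsilon_E$. We show that $E$ is admissible.

For (A1), let $(h,k)\colon f\to g$. Push $f$ out along $h$, obtaining $f'\colon X\to B'$ and $j\colon B\to B'$. Since $F$ preserves the pushout, $f'$ is an $F$-embedding with retraction $[1,Fh\cdot r]$ and counit $[1,Fj\cdot\varepsilon]$. The morphism $[g,k]\colon B'\to Y$ makes $B'$ an embedded approximation. Morphisms $B'\to E$ correspond to strict liftings of $(h,k)$, so there is exactly one of these.

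For (A2), take data as in Definition 3.1. Form the finite colimit $E'$ for which morphisms $E'\to Z$ are the triples
$$(e\colon E\to Z,\quad d_1\colon B\to Z,\quad\gamma\colon d_1\Rightarrow e\cdot d')$$
with $d_1\cdot f=e\cdot l\cdot h$ and $\gamma\cdot f=e\cdot l\cdot\alpha$. Let $(j,d_0,\gamma_0)$ be the universal triple. The object $FE'$ has the corresponding universal property in $\mathscr A$.

Let $\theta\colon Fh\cdot r\Rightarrow q\cdot Fd'$ be the 2-cell with restriction $F\alpha$, and put
$$l'=j\cdot l,\qquad p'=(p,\ p\cdot d,\ \beta),\qquad q'=(q,\ Fh\cdot r,\ \theta).$$
The 2-cells $Fj\cdot\varepsilon_E$ and $Fd_0\cdot\varepsilon$ both restrict to the identity on $FA$. They also satisfy
$$F\gamma_0\circ(Fd_0\cdot\varepsilon)=(Fj\cdot\varepsilon_E\cdot Fd')\circ(Fl'\cdot\theta),$$
because both sides restrict to $Fl'\cdot F\alpha$. Hence they induce $\varepsilon'\colon Fl'\cdot q'\Rightarrow1$. We have $\varepsilon'\cdot Fl'=1$. We also have $q'\cdot\varepsilon'=1$, as is seen by whiskering with $Fj$ and $Fd_0$. So $E'$ is an embedded approximation.

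By Remark 3.3, a morphism $E'\to E$ of approximations is a triple $(e,d_1,\gamma)$ such that:

- $e$ is an endomorphism of the approximation $E$, so that $e=1$;
- $(h,d_1)$ is a strict lifting of $(h,p\cdot d)$, so that $d_1=d$;
- $\gamma\cdot f=l\cdot\alpha$, $\ p\cdot\gamma=\beta$ and $q\cdot F\gamma=\theta$.

The last equation follows from $\gamma\cdot f=l\cdot\alpha$ by Lemma 2.3. Since there is exactly one morphism $E'\to E$, condition (A2) holds. ∎

### 4.3. Fibrant replacement

Let $\mathsf R_1$ be the restriction of $\mathsf R$ to $\mathscr K/1\cong\mathscr K$. It is a lax idempotent 2-monad. The next result is a lax version of Fakir's idempotent coreflection [11]. For finitary 2-monads, lax idempotent coreflections were obtained by Kelly and Lack [13].

**Corollary 4.4.** *For the AWFS constructed in Theorem 4.1, $\mathsf R_1$ is the coreflection of $T$ into lax idempotent 2-monads. In particular, $\mathsf R_1\cong T$ when $T$ is lax idempotent.*

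*Proof.* Morphisms of 2-monads $(T',i',m')\to T$ correspond to 2-natural transformations $\phi\colon FT'\Rightarrow F$ with $\phi\cdot Fi'=1$ and $\phi\cdot Fm'=\phi\cdot\phi T'$. The retractions $q_X\colon FR_1X\to FX$ form such a transformation. Their naturality on 2-cells follows from Lemma 2.3, and the multiplication law from Proposition 2.1(1).

Now let $T'$ be lax idempotent, with modification $\delta\colon T'i'\Rightarrow i'T'$, and let $\phi$ be given. The equations $\delta\cdot i'=1$ and $m'\cdot\delta=1$ show that $(i'_X,\phi_X)$ is an $F$-embedding with counit $\phi_{T'X}\cdot F\delta_X$. By (A1) there is a unique $\psi_X\colon T'X\to R_1X$ that commutes with the units and satisfies $q_X\cdot F\psi_X=\phi_X$. Uniqueness in (A1) and (A2) makes $\psi$ 2-natural.

Finally, $\psi_X\cdot m'_X$ and $\pi_X\cdot\psi_{R_1X}\cdot T'\psi_X$ are both strict liftings of $(1_X,!)$ for the $F$-embedding $(i'_{T'X}\cdot i'_X,\ \phi_X\cdot\phi_{T'X})$. So they are equal, and $\psi$ is a morphism of 2-monads. ∎

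## 5. Existence of the factorisations

This section proves Theorem A.

### 5.1. Well-complete 2-categories

The morphisms $s_W$ need not be monic, so the intersection argument of [6] does not apply directly. We show that, if $T$ preserves faithful morphisms, a single application of $S$ is enough, and the factorisation is a subobject of $SC$.

For a faithful $t\colon Z\to Z'$, the comparison $Z^{\mathbf 2}\to t\downarrow t$ is a fully faithful monomorphism. This is clear in $\mathbf{Cat}$, and so holds representably.

**Definition 5.1.** A finitely complete 2-category is *well-complete* if it has a class $\mathcal M$ of monomorphisms such that:

- $\mathcal M$ contains the isomorphisms, and the comparisons $Z^{\mathbf 2}\to t\downarrow t$ for faithful $t$;
- $\mathcal M$ is closed under composition and pullback;
- every family of $\mathcal M$-subobjects of an object, possibly large, has an intersection, and it lies in $\mathcal M$.

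In a complete, well-powered 2-category one can take all monomorphisms. In locales one can take sublocales, since $Z^{\mathbf 2}$ is a sublocale of $Z\times Z$. In the ordinary categories considered in [6] one can take strong monomorphisms, since the comparisons are then split monic.

**Theorem 5.2.** *If $\mathscr K$ is well-complete and $T$ preserves faithful morphisms, then $F\dashv U$ induces a LOFS.*

*Proof.* Fix $g$. The approximation $SC$ is admissible by Lemmas 3.2 and 3.6. Let $m\colon E\to SC$ be the intersection of all morphisms $W\to SC$ of $\mathcal C_g$ that lie in $\mathcal M$ and have admissible domain. Then $E$ is admissible by Lemma 3.4. Write $l,q$ for its data. By Theorem 4.1 it suffices to show that $E$ is embedded.

By the definition of $SC$, the morphism $m$ is a pair $(t,\xi)$, where $t=s_C\cdot m$ and
$$\xi\colon Ft\cdot Fl\cdot q\Rightarrow Ft,\qquad \xi\cdot Fl=1,\qquad q_C\cdot\xi=1 .$$
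The morphism $t$ is faithful, and hence so is $Tt$.

The triple $(Fl\cdot q,\,1_{FE},\,\xi)$ defines a morphism $E\to Tt\downarrow Tt$. Pull back $(TE)^{\mathbf 2}\to Tt\downarrow Tt$ along it, obtaining a fully faithful $n\colon E'\to E$ in $\mathcal M$. A morphism $z\colon Z\to E$ factors through $n$ precisely when there is a 2-cell
$$\zeta\colon Fl\cdot q\cdot Fz\Rightarrow Fz\qquad\text{with}\qquad Ft\cdot\zeta=\xi\cdot Fz.\tag{5.3}$$

Let $(h,d)\colon f\to l$ be a strict square. Then $Fl\cdot q\cdot Fd=Fd\cdot Ff\cdot r$, so $\zeta=Fd\cdot\varepsilon$ has the type required in (5.3). Both $Ft\cdot\zeta$ and $\xi\cdot Fd$ restrict to the identity, so they are equal by Lemma 2.3. Therefore $d$ factors through $n$.

Taking $f=h=1_X$ shows that $l$ factors through $n$, so $E'$ is an approximation. It satisfies (A1) because $n$ is monic and every strict square factors through it. It satisfies (A2) because $n$ is fully faithful. Since $m\cdot n\in\mathcal M$, the minimality of $E$ forces $n$ to be invertible.

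We may therefore take $z=1_E$ in (5.3). This gives $\varepsilon_E\colon Fl\cdot q\Rightarrow1$ with $Ft\cdot\varepsilon_E=\xi$. Then $q\cdot\varepsilon_E=q_C\cdot\xi=1$. Also $Ft\cdot\varepsilon_E\cdot Fl=1$, and the faithfulness of $Tt$ gives $\varepsilon_E\cdot Fl=1$. So $E$ is embedded. ∎

**Corollary 5.4.** *Let $\mathscr K$ be well-complete and locally preordered. Then every 2-adjunction $F\dashv U\colon\mathscr A\to\mathscr K$ induces a LOFS. Every 2-monad on $\mathscr K$ has a lax idempotent coreflection, and every lax idempotent 2-monad is the fibrant replacement of the LOFS that it induces.*

*Proof.* All morphisms of $\mathscr K$ are faithful. Apply Theorem 5.2 and Corollary 4.4, using Eilenberg–Moore adjunctions for the statements about 2-monads. ∎

### 5.2. Locally presentable 2-categories

Here a *graph* is a set with a binary relation. The *weak Vopěnka principle* says that there is no sequence of graphs $(P_\alpha)_{\alpha\in\mathrm{Ord}}$ with exactly one homomorphism $P_\alpha\to P_\beta$ when $\beta\le\alpha$ and none when $\beta>\alpha$. It implies that each full subcategory of a locally presentable category that is closed under limits is reflective ([2]; [1, Theorem 6.22]). Wilson [16] showed that it is equivalent to the large cardinal axiom "Ord is Woodin".

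**Theorem 5.5.** *Let $\mathscr K$ be locally presentable. If the weak Vopěnka principle holds, or if $T$ is accessible, then $F\dashv U$ induces a LOFS.*

*Proof.* The category $\mathcal C_g$ is a coslice of a slice of a locally presentable category, so it is locally presentable.

Assume the weak Vopěnka principle. By Lemma 3.4, the admissible approximations are reflective in $\mathcal C_g$. The reflection of the initial object is initial among them, and Theorem 4.1 applies.

Assume instead that $T$ is accessible. Choose a regular $\kappa$ such that $T$ preserves $\kappa$-filtered colimits and these commute with finite limits in $\mathscr K$. The object $SW$ is a finite limit built, naturally in $W$, from $W$, $TW$ and $TX$. So $S$ preserves $\kappa$-filtered colimits.

By Lemma 3.7, the embedded approximations form the inverter of $s\colon S\Rightarrow1$. The inverter of a natural transformation between accessible functors is an accessible category [15, Theorem 5.1.6]. This one is cocomplete by Proposition 4.3, so it is locally presentable and has a terminal object. Proposition 4.3 now applies. ∎

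## 6. Reflections that induce no factorisation

This section proves Theorem B. Both parts come from one construction, applied to two base categories.

### 6.1. Two base categories

We need a category $\mathcal E$ with objects $G_\alpha$ and $H_\alpha$, for $\alpha\in\mathrm{Ord}$, such that:

- **(E1)** each $G_\alpha$ is connected, and the only morphisms among the $G_\alpha$ are identities;
- **(E2)** there is exactly one morphism $G_\alpha\to H_\beta$ if $\beta\le\alpha$, and none otherwise;
- **(E3)** there is a morphism $H_\alpha\to H_\beta$ whenever $\beta\le\alpha$.

**Example 6.1.** Let $\Lambda=\mathrm{Ord}\times\{0,1\}$. An object of $\mathcal E_1$ is a set with a $\Lambda$-indexed family of commuting actions of the symmetric group on $\{0,1,2\}$, all but a set of which are trivial. Morphisms are equivariant maps.

For a set $I\subseteq\Lambda$, let $Q_I$ be the set of finitely supported functions $I\to\{0,1,2\}$. The action indexed by $\lambda$ permutes the value at $\lambda$ if $\lambda\in I$, and is trivial otherwise.

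The object $Q_I$ is a single orbit. So morphisms $Q_I\to Q_J$ correspond to points of $Q_J$ fixed by the stabiliser of the zero function in $Q_I$. If $J\subseteq I$, the only such point is zero. If $\lambda\in J\setminus I$, the stabiliser contains the whole $\lambda$-th group, and there is no such point. Hence (E1)–(E3) hold for
$$H_\alpha=Q_{\alpha\times\{0\}},\qquad G_\alpha=Q_{(\alpha\times\{0\})\cup\{(\alpha,1)\}}.$$

**Example 6.2.** Let $\mathcal E_2$ be the presheaf category of directed multigraphs with red and blue edges. Suppose that $(P_\alpha)$ violates the weak Vopěnka principle. The $P_\alpha$ are pairwise non-isomorphic. After passing to a subsequence, we may assume that they are nonempty and of strictly increasing cardinality.

Give both $G_\alpha$ and $H_\alpha$ the vertices of $P_\alpha$, with its relation as red edges. In $H_\alpha$ put one blue edge $x\to y$ for all $x,y$. In $G_\alpha$ put one only when $x\ne y$.

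Morphisms from $G_\alpha$ or $H_\alpha$ to $H_\beta$ are the homomorphisms $P_\alpha\to P_\beta$. Morphisms $G_\alpha\to G_\beta$ are the injective ones. Hence (E1)–(E3) hold.

From now on $\mathcal E$ is either of these categories, with its chosen objects. It is a category of many-sorted unary algebras, in which small limits, small colimits, images and unions are computed on underlying sets. It is well-powered and co-well-powered. Each object is the coproduct of its connected components, and a morphism from a connected object to a coproduct lands in one summand.

### 6.2. Ranks

Put
$$M_\beta=H_\beta+\coprod_{\alpha<\beta}G_\alpha .$$
By (E1) and (E2), *for all $\alpha$ and $\beta$ there is exactly one morphism $G_\alpha\to M_\beta$.* Together with (E3), this gives a morphism $M_\gamma\to M_\beta$ whenever $\beta\le\gamma$.

Call $D\in\mathcal E$ *ranked* if it is connected and, for some $\beta$, has no morphism to $H_\beta$. Let $\rho D$ be the least such $\beta$. Each $G_\alpha$ is ranked. For ranked $D$, let
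$$\widehat D\subseteq D\times M_{\rho D}$$
be the union of the images of all morphisms from the objects $G_\alpha$ to $D\times M_{\rho D}$. Let $\pi_D\colon\widehat D\to D$ be the projection.

**Lemma 6.3.**

1. *Any two morphisms $\widehat D\to M_\beta$ are equal.*
2. *Each $\pi_{G_\alpha}$ is invertible.*
3. *Let $u\colon D\to D'$, with $D$ ranked and $D'$ connected. Then $D'$ is ranked, and there is $\hat u\colon\widehat D\to\widehat{D'}$ with $\pi_{D'}\cdot\hat u=u\cdot\pi_D$.*

*Proof.* (1) The two morphisms agree on each $G_\alpha\to\widehat D$, and these cover $\widehat D$.

(2) The only morphism from any $G_\gamma$ to $G_\alpha\times M_\beta$ is the graph of $G_\alpha\to M_\beta$.

(3) There is no morphism $D'\to H_{\rho D}$, so $D'$ is ranked and $\rho D'\le\rho D$. Restrict the product of $u$ with a morphism $M_{\rho D}\to M_{\rho D'}$. ∎

### 6.3. The reflection

Let $\mathscr K(\mathcal E)$ be the 2-category of internal categories $Z=(Z_1\rightrightarrows Z_0)$ in $\mathcal E$ with a base point $1\to Z_0$. Functors preserve the base point, and natural transformations are the identity at it. The terminal object $1$ is also initial, and we write $o$ for any morphism that factors through it.

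For $D\in\mathcal E$, let $D_+$ be the discrete category on $1+D$. The objects of $\mathscr K(\mathcal E)(D_+,Z)$ are the morphisms $D\to Z_0$, and its arrows are the morphisms $D\to Z_1$.

The 2-category $\mathscr K_2=\mathscr K(\mathcal E_2)$ consists of diagrams of a fixed finite shape in pointed categories, so it is locally finitely presentable. The 2-category $\mathscr K_1=\mathscr K(\mathcal E_1)$ consists of pointed categories with group actions. A small diagram in it involves only a set of non-trivial actions, and its weighted limits and colimits are computed in pointed categories. Monomorphisms are injective. So $\mathscr K_1$ is complete, cocomplete and well-powered.

**Definition 6.4.** Let $\mathscr A\subseteq\mathscr K(\mathcal E)$ be the full sub-2-category of those $Z$ with the following property. For each ranked $D$ and each $u\colon D\to Z_0$, there is exactly one 2-cell
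$$o\Rightarrow u\cdot\pi_D\colon\widehat D_+\to Z .$$

**Proposition 6.5.** *The inclusion of $\mathscr A$ has a left 2-adjoint $F$.*

*Proof.* The sub-2-category $\mathscr A$ is clearly closed under products. It is closed under equalisers and cotensors with $\mathbf 2$, because the equations between 2-cells that these require hold by uniqueness. It is therefore enough to verify the solution set condition. The adjoint functor theorem then gives an ordinary reflection, and closure under cotensors makes it a 2-reflection.

Let $\phi\colon B\to Z$ with $Z\in\mathscr A$, and let $V\subseteq Z_0$ be the image of $B_0$. For each ranked component $D'$ of $V$, let $\lambda_{D'}\colon\widehat{D'}\to Z_1$ be the 2-cell that Definition 6.4 assigns to the inclusion $D'\to Z_0$. Let $Z'\subseteq Z$ be the subcategory with objects $V$ generated by the images of $B_1$ and of all the $\lambda_{D'}$. Then $\phi$ factors through $Z'$.

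We claim that $Z'\in\mathscr A$. A morphism $u$ from a ranked $D$ to $V$ lands in a component $D'$. By Lemma 6.3(3), $D'$ is ranked and $\lambda_{D'}\cdot\hat u$ is a 2-cell $o\Rightarrow u\cdot\pi_D$ in $Z'$. Uniqueness is inherited from $Z$.

Finally, $V$ is a quotient of $B_0$, and $Z'_1$ is a quotient of a subobject of
$$\coprod_{n\ge1}\Big(B_1+\coprod_{D'}\widehat{D'}\Big)^n .$$
The latter object depends only on $B$ and $V$. So, for fixed $B$, the possible $Z'$ form a set up to isomorphism. ∎

For ranked $D$, let $N_D$ be the pointed category with objects $1+D$ and non-identity arrows $D\times M_{\rho D}$, where $(x,w)$ goes from the base point to $x$.

**Lemma 6.6.** *Each $N_D$ lies in $\mathscr A$, and each $1\to(G_\alpha)_+$ is an $F$-embedding.*

*Proof.* Let $u\colon D'\to1+D$ with $D'$ ranked. If $u$ lands in $1$, the identity is the only 2-cell $o\Rightarrow u\cdot\pi_{D'}$. Otherwise $u$ lands in $D$, and such 2-cells correspond to morphisms $\widehat{D'}\to M_{\rho D}$. There is exactly one, by Lemma 6.3(1) and (3).

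For the second claim, note that $F1\cong1$. By Lemma 6.3(2), there is a 2-cell from $o$ to the unit $(G_\alpha)_+\to F(G_\alpha)_+$. It corresponds to a 2-cell $\varepsilon\colon o\Rightarrow1$ on $F(G_\alpha)_+$. The equations of Definition 2.2 hold because $1$ is both initial and terminal. ∎

**Theorem 6.7.** *The base point $g\colon1\to1_+$ has no factorisation $g=p\cdot l$ in which $l$ is a retract of an $F$-embedding and $p$ has the right lifting property against all $F$-embeddings. In particular, the $F$-embeddings are not the coalgebras of any AWFS on $\mathscr K(\mathcal E)$.*

*Proof.* Suppose that $1\xrightarrow{l}E\xrightarrow{p}1_+$ is such a factorisation.

We first show that every $h\colon E\to Z$ with $Z\in\mathscr A$ admits a 2-cell $o\Rightarrow h$. By hypothesis there are an $F$-embedding $f\colon A\to B$ and morphisms $\sigma\colon E\to B$ and $\tau\colon B\to E$ with $\tau\cdot\sigma=1$ and $\tau\cdot f=o$. Let $y\colon FB\to Z$ extend $h\cdot\tau$. Then $y\cdot Ff=o$, so $y\cdot\varepsilon\cdot i_B\cdot\sigma$ is the required 2-cell.

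Let $E'$ be the summand of $E$ lying over the object of $1_+$ other than the base point. Let $P\in\mathcal E$ be the coequaliser of $E'_1\rightrightarrows E'_0$. For each $\alpha$, lift the morphism $(G_\alpha)_+\to1_+$ induced by $G_\alpha\to1$ through $p$, using Lemma 6.6. This gives a morphism $G_\alpha\to E'_0\to P$.

The object $P$ has only a set of components. So some component $D$ receives morphisms from $G_\alpha$ and $G_{\alpha'}$ with $\alpha\ne\alpha'$. It is ranked by Lemma 6.3(3).

Let $E_D$ be the summand of $E'$ over $D$. Define $h\colon E\to N_D$ as the quotient map $E_D\to D$ on this summand, and as $o$ on its complement. As shown above, there is a 2-cell $o\Rightarrow h$. On $E_D$ it is given by a morphism $(E_D)_0\to M_{\rho D}$. Since $h$ sends all arrows to identities, naturality says that this morphism coequalises $(E_D)_1\rightrightarrows(E_D)_0$. It therefore induces a morphism
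$$D\longrightarrow M_{\rho D}=H_{\rho D}+\coprod_{\gamma<\rho D}G_\gamma .$$
As $D$ is connected and has no morphism to $H_{\rho D}$, it maps to some $G_\gamma$. Then (E1) gives $\alpha=\gamma=\alpha'$, a contradiction. ∎

*Proof of Theorem B.* Part (1) is Theorem 6.7 for $\mathcal E_1$. In part (2), (i)⇒(ii) is Theorem 5.5 and (ii)⇒(iii) is immediate. If (i) fails, Theorem 6.7 for $\mathcal E_2$ shows that (iii) fails. ∎

## 7. Example: local joins in $T_0$ spaces

This section exhibits a lax idempotent monad that is not simple, on a category that is not locally presentable. Order the morphisms of $\mathbf{Top}_0$ as in [9], and identify finite posets with finite $T_0$ spaces.

A space $Z$ is *Kan injective* for $h$ if each $u\colon\operatorname{dom}h\to Z$ has a left Kan extension $u/h$ along $h$ that restricts to $u$. Adámek, Sousa and Velebil [3] proved that, for any set of maps $h$, the Kan injective spaces and the maps preserving these extensions form the category of algebras of a lax idempotent monad. Let $T$ be this monad for the two inclusions
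$$h_1\colon\{a,b<c\}\to\{a,b<d<c\},\qquad h_2\colon\{w<a,b<c\}\to\{w<a,b<c,y\},$$
where elements separated by a comma are incomparable.

**Proposition 7.1.** *The monad $T$ is not simple, but it induces a LOFS on $\mathbf{Top}_0$ whose fibrant replacement is $T$.*

*Proof.* The second assertion is Corollary 5.4. For the first, let $g\colon X\to Y$ be the inclusion of the domain of $h_1$ in the codomain of $h_2$. Put $\varphi=(i_X/h_1)(d)\in TX$. Write $\bar u$ for the algebra morphism that extends a map $u$ into an algebra. If $u$ has domain $X$, then $\bar u(\varphi)=(u/h_1)(d)$.

Let $k=(i_Y\cdot h_2)/h_2$. Then $k(y)\le i_Y(y)$. Comparison with the extension that sends $y$ to $i_Y(c)$ gives $k(y)\le i_Y(c)$. So $d\mapsto k(y)$ extends $i_Y\cdot g$ along $h_1$, and
$$Tg(\varphi)\le k(y)\le i_Y(y).$$
Thus $(\varphi,y)$ is a point of $C=Tg\downarrow i_Y$.

The chain $\mathbf 2$ and the poset $Z=Y\setminus\{w\}$ are algebras. Indeed, when the images of $a$ and $b$ are comparable, the Kan extension sends the new point to the larger one. The remaining case occurs only for $Z$ and $h_1$, and there it sends $d$ to the image of $c$.

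Let $\chi\colon Y\to\mathbf 2$ vanish only at $w$. The constant map $TX\to\mathbf 2$ at $1$ is an algebra morphism extending $\chi\cdot g$, so it equals $\bar\chi\cdot Tg$. Hence no point in the image of $Tg$ lies below $i_Y(w)$, and $p_C$ corestricts to a map $p'\colon C\to Z$.

If $C$ were embedded, we would have $Fl_C\cdot q_C\le1$. Applying $\overline{p'}$ and evaluating at $(\varphi,y)$ would give
$$c=\big((p'\cdot l_C)/h_1\big)(d)\le y$$
in $Z$, which is false. ∎

## 8. Further work

The counterexamples of Section 6 live on 2-categories of diagrams of pointed categories. We do not know whether every 2-monad on $\mathbf{Cat}$ itself induces a LOFS without large cardinal hypotheses. By [7] and Theorem A, a counterexample could be neither simple nor accessible, and could not preserve faithful functors. We have also not described the $\mathsf R$-algebras of the new systems beyond what Corollary 4.4 says about fibrant objects.
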